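\documentclass[orivec]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{\hfill$\qed$\doendproof}

\newcommand{\Back}[1]{\ensuremath{\widehat{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Up}{\mathbf{u}}
\newcommand{\Right}{\mathbf{r}}
\newcommand{\Down}{\mathbf{d}}
\newcommand{\Left}{\mathbf{l}}

\begin{document}

\title{A Simple Linear-Time Algorithm for\\Tiling with a Translated Polyomino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Winslow proved that $O(n)$ time suffices to decide whether a polyomino with $n$ edges tiles the plane by translation and to list all of its regular tilings.
We give a short proof based on the fact that the boundary makes one full turn.
The same argument shows that there are fewer than $n$ regular tilings.
\end{abstract}

\section{Introduction}

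A \emph{polyomino} is a simple polygon assembled from cells of the square grid, and a \emph{tiling by translation} covers the plane with non-overlapping translates of given shapes.
Whether a finite set of polyominoes has such a tiling is undecidable, even for sets of bounded size~\cite{Ollinger}.
For a single polyomino, Wijshoff and van Leeuwen~\cite{Wijshoff} showed that the problem can be solved in polynomial time.
Beauquier and Nivat~\cite{BN} then turned it into a problem on words: a tiling exists exactly when the boundary can be written as $ABC\Back{A}\Back{B}\Back{C}$, where $\Back{X}$ is the path $X$ walked backwards.

For a boundary of length $n$, Gambini and Vuillon~\cite{Gambini} tested this condition in $O(n^2)$ time.
Brlek, Proven\c{c}al, and F\'{e}dou~\cite{BPF} reached linear time in two special cases, and Proven\c{c}al~\cite{Provencal} reached $O(n\log^3 n)$ time in general.
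Winslow~\cite{Winslow} settled the problem with an $O(n)$-time algorithm that also lists all \emph{regular} (lattice) tilings.
Langerman and Winslow~\cite{LW} later treated isohedral tilings with rotations and reflections in $O(n\log^2 n)$ time.
Recently Wang~\cite{Wang} studied the same factorizations for arbitrary cyclically reduced words, where they characterize commutators, and gave a test that is linear on average and cubic in the worst case.

Winslow's proof, the only one we know of, has two separate parts.
The first bounds the number of factorizations.
It uses two periodicity lemmas and a case analysis of the long factors centered in each of fifteen pieces of the boundary.
The second finds the factorizations.
It uses a variant of a lemma of Galil and Seiferas~\cite{GS}, longest common extension queries, and two-finger scans of sorted lists.

Here we replace both parts by one observation (Lemma~\ref{lem:unique}).
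Call a piece of the boundary a \emph{mirror} if the piece halfway around the boundary is the same path walked backwards.
Then \emph{the boundary has an edge such that no two mirrors containing it start at the same point}.
If $B$ denotes the factor containing this edge, then $A$ determines $B$, and therefore $C$.
Since $A$ is determined by its center, there are fewer than $n$ candidates (Theorem~\ref{thm:count}), and the algorithm just tests each one (Theorem~\ref{thm:main}).

The observation, and the height function used to prove it, appear to be new.
The other ingredients are known.
That each factor is determined by its center is due to Brlek et al.~\cite{BPF}, who also organize their search around a fixed position of the boundary; we give a short proof using heights.
Blondin Mass\'{e}, Brlek, and Labb\'{e}~\cite{BBL} used turning numbers and reflections of the boundary to bound the number of factorizations $AB\Back{A}\Back{B}$.
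The encoding of mirrors as ordinary palindromes appears in Wang~\cite{Wang}.
Apart from textbook geometry, we use two results without proof: the criterion of Beauquier and Nivat, and Manacher's palindrome algorithm~\cite{Manacher}.

\section{Definitions}
\label{sec:definitions}

The terminology mostly follows~\cite{Winslow}, except that factors are intervals of integers.

\subsection{Polyominoes and boundary words}

A \emph{cell} is a unit square with corners in $\Z^2$, and a \emph{polyomino} is a finite union of cells bounded by a simple closed curve.
Fix a polyomino $P$ whose boundary has $n$ unit edges.
A closed grid path has even length, so write $n = 2m$.

Let $p_x$, for $x \in \Z$, be the grid points met by walking clockwise around the boundary, so that $p_{x+n} = p_x$.
\emph{Edge $x$} runs from $p_x$ to $p_{x+1}$, and its \emph{letter} is the unit vector $W[x] = p_{x+1} - p_x \in \{\Up, \Right, \Down, \Left\}$.
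The circular word $W$ is the \emph{boundary word} of $P$.
It is the input to the algorithm, and running times refer to the usual RAM model.

The \emph{backtrack} $\Back{X}$ of a word $X$ is obtained by reversing $X$ and negating each letter.
The boundary never retraces an edge, so no nonempty word in $W$ is immediately followed by its backtrack.

\subsection{Factors and mirrors}

For integers $i \leq j$, the \emph{factor} $[i,j)$ consists of the edges $i, \dots, j-1$.
It \emph{starts} at $i$, and its \emph{center} is recorded as the integer $i+j$.
The \emph{reflection} in $[i,j)$ of an edge $x \in [i,j)$ is the edge $x' = i+j-1-x$.

The factor $[i,j)$ is a \emph{mirror} if $[i+m,j+m)$ spells its backtrack, that is, if
\[
W[x] = -W[x'+m] \qquad \text{for all } x \in [i,j).
\]
Empty factors are mirrors.
A mirror remains a mirror when it is shifted by $m$, or when one edge is removed from each end.
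A mirror $[i,j)$ is \emph{maximal} if $[i-1,j+1)$ is not a mirror.
Thus a maximal mirror is the longest mirror with its center.

\subsection{Tilings}

A \emph{tiling} is a set of integer translates of $P$, called \emph{copies}, that covers each cell exactly once.
Tilings that differ by a translation are identified.
A tiling is \emph{regular} if it has the form $\{P + \lambda : \lambda \in \Lambda\}$ for a lattice $\Lambda \subseteq \Z^2$.
A regular tiling is reported by giving a basis of $\Lambda$.

\section{The Beauquier-Nivat Criterion}
\label{sec:criterion}

This section contains the standard passage from tilings to words.

\begin{definition}
A \emph{BN factorization} is a way of cutting the circular word $W$ as $ABC\Back{A}\Back{B}\Back{C}$.
Two BN factorizations are equal if they have the same set of cuts.
\end{definition}

\begin{lemma}[Theorem 3.2 of~\cite{BN}]
\label{lem:bn}
A tiling by copies of $P$ exists exactly when $W$ has a BN factorization.
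\end{lemma}

Since $W$ is not of the form $X\Back{X}$, at most one of $A$, $B$, $C$ is empty, and we may take that one to be $C$.
A BN factorization is therefore described by a \emph{triple} $(i,j,k)$ with $i < j < k \leq i+m$ such that
\[
A = [i,j), \qquad B = [j,k), \qquad C = [k,i+m)
\]
are mirrors.
Conversely, every such triple describes a BN factorization, with cuts $\{i,j,k\} + m\Z$.
Any factor between consecutive cuts can be chosen as $A$, or as $B$, and this choice determines the triple.

The next lemma is derived in~\cite{Winslow} from intermediate results of~\cite{BN}.
To be self-contained we prove it directly, by familiar arguments.
See Beluhov~\cite{Beluhov} for a similar covering argument with four factors, and Culler~\cite{Culler} for words read from graphs on surfaces.

\begin{lemma}
\label{lem:bijection}
BN factorizations are in bijection with regular tilings.
The factorization with triple $(i,j,k)$ corresponds to the lattice with basis $u = p_j - p_{i+m}$, $v = p_k - p_{j+m}$.
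\end{lemma}

\begin{proof}
Translation by $u$, $v$, $v-u$ carries the paths $\Back{A}$, $\Back{B}$, $\Back{C}$ onto the paths $A$, $B$, $C$, respectively, with directions reversed.
So $\Lambda = \Z u + \Z v$ is generated by the translations matching opposite factors, and does not depend on the choice of triple.

\textbf{Each factorization gives a tiling.}
Let $a$, $b$, $c$ be the displacement vectors of $A$, $B$, $C$, so that $u = -b-c$ and $v = a-c$.
Replacing the six paths by straight segments preserves the signed area, since the changes made by opposite paths cancel.
The resulting hexagon has signed area $\det(a,b) + \det(a,c) + \det(b,c) = \det(u,v)$.
Hence the index of $\Lambda$ in $\Z^2$ is the area of $P$, and the copies $P+\lambda$, $\lambda \in \Lambda$, cover a cell once on average.
The edges of $P$ come in oppositely directed pairs that differ by vectors of $\Lambda$, so the boundaries of the copies traverse each grid edge equally often in both directions.
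Adjacent cells are therefore covered equally often, and so every cell is covered once.

\textbf{The tiling determines the factorization.}
The copies lying across the factors of $P$ are its translates by $\pm u$, $\pm v$ and, if $C$ is nonempty, $\pm(v-u)$.
These vectors are distinct, so the cuts are exactly the points at which the copy across the boundary changes.

\textbf{Every regular tiling arises.}
Let $\Lambda'$ be the lattice of a regular tiling.
The boundary of $P$ projects to a connected graph on the torus $\mathbb{R}^2/\Lambda'$ whose only face is a disk, the interior of $P$.
The boundary traverses each edge of this graph once in each direction and never doubles back.
So the degree of a vertex is at least $2$ and equals the number of visits to it.
Euler's formula gives $\sum_q (\deg q - 2) = 2$, summed over the vertices $q$.
Suppressing the vertices of degree $2$ thus leaves one vertex of degree $4$ or two vertices of degree $3$.

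The visits to these vertices cut $W$ into four or six nonempty factors.
They form pairs $X$, $\Back{X}$ that differ by vectors of $\Lambda'$, and paired factors are never adjacent.
If there are six factors, the pattern $XY\Back{X}$ is also impossible: both ends of $Y$, and hence both ends of $\Back{Y}$, would be visits to a single vertex, which has degree only $3$.
So in either case paired factors are opposite, and we have a BN factorization whose lattice $\Lambda$ is contained in $\Lambda'$.
Both lattices give tilings, so $\Lambda = \Lambda'$.
\end{proof}

\section{A Bound on the Number of Factorizations}
\label{sec:bound}

Record the direction of each edge as a running count of turns.
Set $\theta(0) = 0$, and let $\theta(x+1) - \theta(x)$ be $1$, $0$, or $-1$ according to whether the boundary turns right, goes straight, or turns left after edge $x$.
Then $W[x] = -W[y]$ exactly when $\theta(y) - \theta(x) \equiv 2 \pmod 4$.
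The exterior angles of a simple polygon add up to one full turn, so $\theta(x+n) = \theta(x) + 4$.

Define the \emph{height} of edge $x$ as
\[
h(x) = \theta(x) + \theta(x+m).
\]
It satisfies
\begin{equation}
\label{eq:height}
|h(x+1) - h(x)| \leq 2 \qquad \text{and} \qquad h(x+m) = h(x) + 4.
\end{equation}

\begin{lemma}
\label{lem:reflect}
Reflection in a mirror preserves height.
\end{lemma}

\begin{proof}
For an edge $x$ of the mirror, let $D(x) = \theta(x'+m) - \theta(x)$.
Every value of $D$ is congruent to $2$ modulo $4$, and consecutive values differ by at most $2$.
So $D$ is constant, and $D(x) = D(x')$ rearranges to $h(x') = h(x)$.
\end{proof}

For example, the L-tromino has the BN factorization $\Left \mid \Left\Up \mid \Up \mid \Right \mid \Down\Right \mid \Down$.
Up to an additive constant, the heights of its edges are $0 \mid 1,1 \mid 2 \mid 4 \mid 5,5 \mid 6$.

\begin{lemma}[cf.\ Corollary 5 of~\cite{BPF}]
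\label{lem:maximal}
Each nonempty factor of a BN factorization is a maximal mirror.
\end{lemma}

\begin{proof}
Choose the triple $(i,j,k)$ so that the factor is $A = [i,j)$.
Reflection in $B$ gives $h(j) = h(k-1)$.
If $C$ is nonempty, reflection in $C$ gives $h(i+m-1) = h(k)$, and otherwise $h(i+m-1) = h(k-1)$.
In both cases~\eqref{eq:height} yields
\[
h(j) \;\geq\; h(i+m-1) - 2 \;=\; h(i-1) + 2.
\]
The first and last edges of $[i-1,j+1)$ have different heights, so it is not a mirror.
\end{proof}

Among the edges $0, \dots, m-1$, take the last one of minimum height.
Since $h(x+m) = h(x)+4$, every later edge is strictly higher.
Shift the numbering of the edges, keeping their heights, so that this edge becomes edge $0$.
From now on,
\begin{equation}
\label{eq:anchor}
h(x) > h(0) \qquad \text{for all } x > 0.
\end{equation}

\begin{lemma}
\label{lem:unique}
For each $j$, at most one mirror starts at $j$ and contains edge $0$.
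\end{lemma}

\begin{proof}
Suppose that $[j,k)$ and $[j,l)$ are two such mirrors, with $k < l$.
Reflection in the first sends edge $0$ to edge $j+k-1$.
This edge also lies in the second, and reflection there sends it to edge $l-k > 0$.
By Lemma~\ref{lem:reflect}, $h(l-k) = h(0)$, contradicting~\eqref{eq:anchor}.
\end{proof}

Each BN factorization has exactly one triple in which $B$ contains edge $0$.
Call this triple \emph{anchored}.
It satisfies
\begin{equation}
\label{eq:range}
-m < i < j \leq 0 < k \leq i+m < m.
\end{equation}

\begin{theorem}
\label{thm:count}
A polyomino with $n$ edges has fewer than $n$ BN factorizations, and hence fewer than $n$ regular tilings.
\end{theorem}

\begin{proof}
Let $(i,j,k)$ be an anchored triple.
The center $i+j$ determines $i$ and $j$ by Lemma~\ref{lem:maximal}, and $j$ determines $k$ by Lemma~\ref{lem:unique}.
By~\eqref{eq:range}, $-n < i+j < 0$.
The bound on tilings follows from Lemma~\ref{lem:bijection}.
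\end{proof}

The order of growth is optimal, since a rectangle of height one has $n/2-1$ regular tilings~\cite{Provencal,Winslow}.

\section{An Algorithm for Enumerating Factorizations}
\label{sec:algorithm}

The algorithm follows the proof of Theorem~\ref{thm:count}: try each $A$, look up $B$, and test $C$.
Its only subroutine is the classical scan for palindromes.

\begin{lemma}[Manacher~\cite{Manacher}]
\label{lem:manacher}
Given a non-circular word $S$, one can compute in $O(|S|)$ total time, for every position $c$, the largest $r \geq 0$ such that $S[c-r] \cdots S[c+r-1]$ lies within $S$ and is a palindrome.
\end{lemma}

\begin{lemma}
\label{lem:enumerate}
The anchored triples of $W$ can be listed, each once, in $O(n)$ time.
\end{lemma}

\begin{proof}
Compute $h(0), \dots, h(m-1)$ and renumber the edges so that~\eqref{eq:anchor} holds.
By~\eqref{eq:range}, only factors inside the window $[-m,m)$ are needed.

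\textbf{Computing mirrors.}
Form a word $S$ of length $2n$ by setting
\[
S[2x] = W[x], \qquad S[2x+1] = -W[x+m] \qquad (-m \leq x < m),
\]
and let $R[c]$ be the value that Lemma~\ref{lem:manacher} gives at position $c$.
For a nonempty factor $[i,j)$ of the window, reversing $S[2i] \cdots S[2j-1]$ exchanges positions $2x$ and $2x'+1$, which hold $W[x]$ and $-W[x'+m]$.
So $[i,j)$ is a mirror exactly when this word is a palindrome, that is, when
\[
j - i \leq R[i+j].
\]
This tests any factor of the window in $O(1)$ time.
It also gives the longest nonempty mirror in the window with center $c$, if there is one: its length is whichever of $R[c]$ and $R[c]-1$ has the parity of $c$.
Let $M$ be the list of these longest mirrors for $-n < c < n$.
It has fewer than $2n$ entries, and it includes every nonempty maximal mirror in the window.

\textbf{Listing triples.}
Start with an empty array $K$ indexed by $-m, \dots, m$, and make two passes over $M$.
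\begin{enumerate}
\item For each $[j,k) \in M$ with $j \leq 0 < k$, set $K[j] = k$.
\item For each $[i,j) \in M$ such that $k = K[j]$ is set, report $(i,j,k)$ if $k \leq i+m$ and $[k,i+m)$ is a mirror.
\end{enumerate}
In the second pass $i < 0 < k$, so the tested factor lies in the window.
Each entry of $M$ therefore takes $O(1)$ time, and the total time is $O(n)$.

Everything reported is an anchored triple by definition, and nothing is reported twice.
Conversely, let $(i,j,k)$ be an anchored triple.
By Lemma~\ref{lem:maximal} and~\eqref{eq:range}, both $[i,j)$ and $[j,k)$ are in $M$.
The first pass sets $K[j] = k$, and by Lemma~\ref{lem:unique} it never overwrites this value.
So the second pass reports $(i,j,k)$.
\end{proof}

By Lemma~\ref{lem:bn}, $P$ has a tiling exactly when this list is nonempty.
The points $p_x$ are prefix sums of $W$ and take $O(n)$ time to compute.
Lemma~\ref{lem:bijection} then converts each triple into a lattice basis in $O(1)$ time, and every regular tiling is obtained exactly once.
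This completes the proof of Winslow's theorem:

\begin{theorem}
\label{thm:main}
Given a polyomino with $n$ edges, one can decide whether it tiles the plane by translation, and list all of its regular tilings, in $O(n)$ time.
\end{theorem}

\end{document}
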